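# Exact criterion and maximal pulse number for relaxation oscillations in exciton-polariton condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a nonlinear, nonadiabatic theory of relaxation oscillations in the single-mode, two-reservoir model of a polariton condensate. We prove that the known fixed-point condition is exact for feeds of arbitrary waveform: if the feed stays outside the oscillation window, a condensate grown from a weak seed cannot ring. For excitation by an ultrashort pulse the same condition is not sufficient, and the number of emitted pulses is limited at every fluence. We determine this limit to leading order, including the constant. In terms of the ratio $\Lambda$ of the stimulated scattering and reservoir transfer coefficients, the largest possible number of pulses is asymptotically $\sqrt\Lambda\ln\Lambda/2\pi$, however short the polariton lifetime. We also obtain the sharp limit set by the lifetimes, and explicit conditions for single-pulse emission.

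## I. INTRODUCTION

A nonresonantly pumped exciton-polariton condensate draws its particles from a reservoir of excitons [1]. Stimulated scattering can empty the reservoir faster than it refills, and the emission then breaks into a train of pulses. Such relaxation oscillations have been observed in localized [2] and expanding [3] condensates. Related oscillations have been attributed to parametric scattering [4] and found in a model of self-trapping [5]. We consider only the basic depletion mechanism.

Opala, Pieczarka and Matuszewski [6] described this mechanism with an active and an inactive reservoir. They froze the inactive reservoir, linearized around the stationary state, and found the window of feed rates in which that state is a spiral. They concluded that short polariton lifetimes favour oscillations. They also noted that a decaying feed can cross the window without visible ringing. Their condition does not cover large amplitudes or rapidly varying feeds, and it does not count pulses.

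Mathematically, the model is a class-B laser with a time-dependent pump. Its Toda-oscillator form [7] and the asymptotic description of its spikes [8,9] are well known. We also borrow three ideas from other fields: the control of sign changes in cooperative systems [10,11], the Calogero–Cohn bound for monotone potentials [12], and the logarithmic Lyapunov function of population models [13]. To our knowledge, these works give neither an exact criterion for a time-dependent feed nor the maximal number of pulses.

Here we obtain both. Section II defines the model. Section III derives the criterion and explicit pulse bounds, and states the sharp asymptotic laws. Section IV proves those laws, and Sec. V summarizes.

## II. MODEL

The densities of the condensate and of the active and inactive reservoirs obey [6]

$$
\frac{dn_C}{dt}=(Rn_R-\gamma_C)n_C,\quad
\frac{dn_R}{dt}=\kappa n_I^2-\gamma_Rn_R-Rn_Rn_C,\quad
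\frac{dn_I}{dt}=P-\kappa n_I^2-\gamma_In_I. \tag{1}
$$

All coefficients are positive, $n_C(0)>0$ and $n_R(0)\ge0$. We measure time in units of $1/\gamma_C$ and set

$$
u=\frac{Rn_C}{\gamma_C},\quad v=1+y=\frac{Rn_R}{\gamma_C},\quad s=\frac{R\kappa n_I^2}{\gamma_C^2},\quad r=\frac{\gamma_R}{\gamma_C},\quad f=s-r .
$$

We call $s>0$ the feed. Then $v>0$ for $t>0$, and

$$
u'=yu,\qquad y'=s-(r+u)v. \tag{2}
$$

For constant $s>r$, the eigenvalues at the fixed point $(u,y)=(f,0)$ solve $\lambda^2+s\lambda+f=0$. They are complex exactly when

$$
r<1,\qquad s_-<s<s_+,\qquad s_\pm=2\left(1\pm\sqrt{1-r}\right). \tag{3}
$$

This is the window of Ref. [6]. We write $u_\pm=s_\pm-r=s_\pm^2/4$.

After an ultrashort pulse $P=0$, and the fluence fixes $s(0)$. The feed decays according to

$$
s'=-\rho s,\qquad \rho=\varepsilon+2\beta\sqrt s,\qquad \varepsilon=\frac{2\gamma_I}{\gamma_C},\qquad \beta=\sqrt{\frac\kappa R}. \tag{4}
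$$

Direct integration gives

$$
\int_{t_1}^{t_2}\sqrt s\,dt=\frac1\beta\ln\frac{\rho(t_1)}{\rho(t_2)},\qquad \int_t^\infty s\,dt\le\frac{\sqrt{s(t)}}\beta . \tag{5}
$$

On any time interval we also have

$$
\int\sqrt s\,dt\le2\sqrt{D/\varepsilon},\qquad D=\int s\,dt. \tag{6}
$$

Indeed, $D(t)=\int_t^{t_2}s\,dt\le s(t)/\varepsilon$, so $\sqrt s\le-D'/\sqrt{\varepsilon D}$.

In the pulsed case the solution is analytic and the zeros of $y$ are isolated. A *peak* is a local maximum of $u$ at $t>0$, and $K$ is the number of peaks. A *valley* is a local minimum that follows a peak, so $K$ exceeds the number of valleys by at most one. Throughout, $U(\xi)=e^\xi-1-\xi$.

## III. RESULTS

### A. Feed of arbitrary waveform

**Result 1.** *Let $s(t)$ be continuously differentiable, and assume one of the following:*

1. *$r\ge1$;*
2. *$r<1$, and $s\ge s_+$ at all times;*
3. *$r<1$, $s\le s_-$ at all times, $u(0)\le u_-$ and $v(0)\le1$.*

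*If $u$ rises, falls, rises and falls again, then during that time the feed rises and afterwards falls. Conversely, for a constant feed inside the window (3), every nonstationary solution has infinitely many peaks.*

Thus a range of feed values excludes self-generated ringing, for all waveforms and a weak seed, if and only if it avoids the window.

To prove this, take a constant $b$ and put $N=y'+(u+b)y$. Equation (2) gives

$$
y'=N-(u+b)y,\qquad N'=s'-(r-b)N+g(u)y,\qquad g(u)=(r-b)(u+b)-u. \tag{7}
$$

Suppose that $g(u)\ge0$ along the solution. Let $y<0$ on $(t_a,t_b)$, with $y=0$ at both ends, so that $N(t_a)\le0$. If $s'\le0$ throughout, the second equation keeps $N\le0$. Then $y\exp\int(u+b)\,dt$ is nonincreasing and cannot return to zero, a contradiction. Hence $s'>0$ somewhere in the interval. With all signs reversed, an interval with $y>0$ between two zeros contains a time with $s'<0$. This is the first assertion.

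It remains to arrange $g\ge0$. In case 1 take $b=0$, so that $g=(r-1)u$. In cases 2 and 3, with upper and lower signs respectively, take $b=s_\pm/2-u_\pm$. Then

$$
g(u)=\pm\sqrt{1-r}\,(u-u_\pm).
$$

The variable $w=y+\int_{u_\pm}^u(1+b/x)\,dx$ satisfies

$$
w'=(s-s_\pm)-(r-b)w+\int_{u_\pm}^u\frac{g(x)}x\,dx,
$$

and $u'=uw$ on the line $u=u_\pm$. The flow therefore never points out of the quadrant

$$
\pm(u-u_\pm)\ge0,\qquad \pm w\ge0.
$$

This quadrant is forward invariant, and $g\ge0$ in it.

In case 3 we have $b>0$, so the initial state lies in the quadrant. In case 2, the conditions $y(t_a)=0$ and $y'(t_a)\le0$ give $u\ge f\ge u_+$. Since $u_++b>0$, also $w\ge0$, and the state lies in the quadrant from $t_a$ onward.

For the converse, at constant $s$ the function $y-\ln v+fU(\ln(u/f))$ has compact sublevel sets and derivative $-sy^2/v$. By LaSalle's principle every solution tends to the fixed point. Inside the window this point is a spiral, so $y$ changes sign infinitely often. ∎

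### B. Pulsed excitation

A decaying feed that starts high enough crosses the whole window. Result 1 shows only that there is no valley if $r\ge1$, and none while $s\ge s_+$. In particular, every valley has $s<4$.

Consider a valley at $t_b$. Let $(t_a,t_b)$ be the maximal preceding interval on which $z=-y>0$, and let $z$ attain its maximum $z_m<1$ at $t_m$. Since $y'(t_b)\ge0$, we have $u\le f$ at the valley. Hence $s>r$ there, and we define the *depth* $A\ge0$ by $u(t_b)=f(t_b)e^{-A}$.

Differentiating Eq. (2) gives $y''=s'-(r+u)y'-uvy$. At $t_m$ we have $y'=0$, $y''\ge0$ and $uv\le s$. Moreover, $y'\le s$ at all times. With Eq. (5), these facts give

$$
z_m\ge\rho(t_m),\qquad -y(t)<\frac{\sqrt{s(t)}}\beta\quad\text{for all }t<t_b. \tag{8}
$$

Next we show that each valley takes a definite time to form. On $[t_m,t_b]$ use the increasing variable $\ell=\ln[u(t_m)/u]$, for which $dt=d\ell/z$ and $d(z^2)/d\ell=-2y'$. Since $v\ge v(t_m)$,

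$$
(r+u)v\ge e^{-\ell}s(t_m)\ge e^{-\ell}s,\qquad\text{so}\qquad y'\le s\min(\ell,1).
$$

Integrate up to $\ell_b=\ell(t_b)$ and use that $s$ decreases:

$$
z^2\le s\,\min\{\ell_b^2-\ell^2,\;2(\ell_b-\ell)\}.
$$

Also $u(t_m)\ge f(t_m)\ge f(t_b)$, so $\ell_b\ge A$. Therefore

$$
\int_{t_m}^{t_b}\sqrt s\,dt\ge\max\left(\frac\pi2,\sqrt{2A}\right). \tag{9}
$$

The intervals $[t_m,t_b]$ of different valleys are disjoint. In any time interval $I$, the number of valleys of depth at least $A_0$ is thus at most

$$
1+\frac{\int_I\sqrt s\,dt}{\max(\pi/2,\sqrt{2A_0})}. \tag{10}
$$

The depth is bounded as well. On $[t_m,t_b]$ we have $y'\ge f(t_b)-u$. Integrating in $\ell$ over the part where $u\le f(t_b)$, and using $z<1$, gives

$$
f(t_b)\,U(-A)\le\tfrac12. \tag{11}
$$

**Result 2.** *For every fluence and initial state, $K\le1$ if*

$$
\gamma_R\ge\gamma_C\qquad\text{or}\qquad\frac{\gamma_I}{\gamma_C}+\frac\kappa R\ge\frac12. \tag{12}
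$$

*If $\gamma_R<\gamma_C$, then*

$$
K\le2+\frac1\pi\sqrt{\frac R\kappa}\,\ln\frac{4\gamma_C}{\gamma_R}. \tag{13}
$$

The first condition in (12) is case 1 of Result 1. If a valley exists, Eq. (8) gives $z_m>\varepsilon+2\beta^2z_m$. Since $z_m<1$, this forces $\varepsilon+2\beta^2<1$, which proves the second condition. Equation (13) follows from Eqs. (5) and (10) on the interval $r<s<4$. ∎

The second condition in (12) is invisible to a frozen-reservoir analysis. For example, the parameters of Fig. 1 in Ref. [6] have $\gamma_C/\gamma_R=20$ and ring under continuous pumping. They also have $\kappa/R=6.25$, so no ultrashort pulse can make that system emit twice.

### C. Maximal number of pulses

The ratio $\gamma_C/\gamma_R>1$ alone sets no limit on $K$. To see this, fix $s(0)$ in the window and let $\varepsilon,\beta\to0$. On bounded time intervals the solution approaches one with constant feed, which has infinitely many peaks. The other two ratios in (12) do set limits, which we determine sharply.

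**Result 3.** *(a) Let $\Lambda=R/\kappa\to\infty$. The supremum of $K$ over all three lifetimes, all fluences and all initial states is*

$$
\sup K=\frac{\sqrt\Lambda}{2\pi}\Big[\ln\Lambda+O(\ln\ln\Lambda)\Big]. \tag{14}
$$

*(b) Let $\gamma_C/\gamma_I\to\infty$ with $\gamma_R/\gamma_I$ bounded. The supremum of $K$ over $R$, $\kappa$, all fluences and all initial states is*

$$
\sup K=\frac{1+o(1)}\pi\sqrt{\frac{\gamma_C}{2\gamma_I}\ln\frac{\gamma_C}{\gamma_I}} . \tag{15}
$$

*Both asymptotic values are reached by tuning the fluence, with $n_R(0)=0$ and any fixed scaled seed $u(0)$. This happens for large $\gamma_C$ in (a), and for small $\kappa$ in (b).*

## IV. ANALYSIS AROUND THE MOVING FIXED POINT

For $f>0$ define

$$
\omega=\sqrt f,\quad d\theta=\omega\,dt,\quad \xi=\ln\frac uf,\quad\eta=\frac y\omega,\quad p=\frac{\rho s}{\omega^3},\quad q=\frac s\omega .
$$

Here $p$ measures the drift of the fixed point and $q$ the damping, with $q\,d\theta=s\,dt=dD$. A dot denotes $d/d\theta$. Equation (2) becomes exactly

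$$
\dot\xi=\eta+p,\qquad\dot\eta=v(1-e^\xi)+\mu\eta,\qquad \mu=\frac p2-q,\qquad v=1+\omega\eta. \tag{16}
$$

We write $\nu=\max(p,q)$, and use $c,C$ for positive constants independent of the rates. Fix a sufficiently small $\delta>0$. We work on intervals where

$$
s\le4,\qquad r\le\delta s,\qquad p\le\delta .
$$

Such an interval is called *damped* if also $p\le\delta q$.

On these intervals $q\asymp\omega$ and $q\le3$. Equation (4) gives $\dot\omega=-p\omega/2$ and

$$
\frac{\dot p}p=\frac32p-\frac{\rho+\beta\sqrt s}\omega .
$$

Each term on the right is $O(p)$ and has logarithmic derivative $O(p)$. Hence $\dot p=O(p^2)$, $\ddot p=O(p^3)$ and $\dot q=O(pq)$.

### A. Small amplitudes

We centre the motion on the drifting state. Put $\bar v=1-\omega p$, define $\bar\xi$ by $\bar v(e^{\bar\xi}-1)=\dot p-\mu p$, and set

$$
X=\xi-\bar\xi=a\sin\varphi,\qquad Y=\eta+p=a\cos\varphi,\qquad B=\bar ve^{\bar\xi},
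$$

with $a\ge0$. The quantities $\bar\xi$ and $B-1$ are $O(\nu p)$, and their derivatives are $O(\nu p^2)$. Equation (16) gives

$$
\dot X=Y+O(\nu p^2),\qquad\dot Y=-B(e^X-1)+\big[\mu+\omega(1-e^\xi)\big]Y. \tag{17}
$$

At a valley $Y=p$, so **a valley requires $a\ge p$**.

Let $Q_\lambda=Y^2+2BU(X)-\lambda\mu XY$. For $a\le\delta$, differentiation gives

$$
\dot Q_\lambda=\mu\big[(2-\lambda)Y^2+\lambda X^2-\lambda\mu XY\big]+O\big(\nu(a+p)a^2+\nu p^2a\big). \tag{18}
$$

We use this identity in two ways.

First, suppose that $\nu\le\delta$ and $p/2\le a\le\delta$. Then $Q=Q_1=a^2[1+O(a+\nu)]$, and Eqs. (17) and (18) yield

$$
\frac{d\ln Q}{d\theta}=\mu+O\big(\nu(a+p)\big),\qquad\dot\varphi=1+O(a+\nu). \tag{19}
$$

If $a\ge2p$, every turn of $\varphi$ contains a peak, because $\eta>0$ at $\varphi=0$ and $\eta<0$ at $\varphi=\pi$.

Conversely, there is at most one valley per turn. Valleys have $Y>0$, and between two of them lies a time $t_m$. There $y'=0$, which means

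$$
v(e^\xi-1)=-q\eta. \tag{20}
$$

Hence $|X|=O(\nu a)$ and $|Y|\ge a/2\ge p/4$ at $t_m$. But $z_m\ge\rho$ gives $Y\le pr/s\le\delta p$. So $Y<0$ at $t_m$, and the two valleys belong to different turns.

Second, on a damped interval take $\lambda=1/4$. Since $|\mu|\le3$, both $Q_{1/4}$ and the bracket in Eq. (18) are comparable to $a^2$. Thus

$$
\frac{d}{d\theta}\sqrt{Q_{1/4}}\le-cq\sqrt{Q_{1/4}}+Cqp^2 .
$$

Because $|\dot p|/p=O(p)\ll q$, any sufficiently small amplitude $a_0$ subsequently obeys

$$
a\le Ca_0e^{-cD}+Cp^2. \tag{21}
$$

### B. Finite amplitudes

Define the energy

$$
H=\frac{y-\ln v}f+U(\xi).
$$

When either $H$ or $a$ is small, $a\le C(\sqrt H+p)$ and $\sqrt H\le C(a+p)$. At a valley $H=U(-A)\le A$, and $fH\le1/2$ by Eq. (11).

We construct a function $F$ that equals $H$ at valleys and satisfies $|F-H|\le H/4+Cp^2$. Whenever $F\ge Cp^2$, it has the following properties.

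**(D)** On a damped interval that starts with $fH\le C_0$,

$$
\dot F\le-cqF. \tag{22}
$$

Here $C_0\ge1/2$ is fixed, and $c,C,\delta$ may depend on it.

**(G)** On an interval with $q\le\delta p$, $\beta\le p\le3\beta$ and $|y|\le1/2$,

$$
\dot F\ge c\beta\min(F,\beta^{-2}). \tag{23}
$$

In case (D), assume provisionally that $fH\le2C_0$. In both cases $v$ then lies in a fixed compact subset of $(0,\infty)$, so $(y-\ln v)/f\asymp\eta^2$. For $E=H+(p/\omega)\ln v$, Eq. (16) gives

$$
\dot E=p\,\frac{y-\ln v}f-\frac{q\eta^2}v-\frac{pq\eta}v+\ln v\,\frac{d}{d\theta}\frac p\omega .
$$

The last two terms are $O(p\nu|\eta|)$. With the upper sign for (D) and the lower sign for (G),

$$
\pm\dot E\le-c\nu\eta^2+C\nu p^2. \tag{24}
$$

This controls $\eta$ only, so we add a cross term. Take $\zeta=\omega$ and $h=\xi$ in case (D). Take $\zeta=\beta$ and $h=\max(\xi,-\beta^{-2})$ in case (G). Then $\zeta\asymp\nu$, and $\zeta^2|h|\le C$ for $\xi<0$.

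Put $\Pi=h(e^\xi-1)\ge0$. Checking the ranges $\xi<-1$, $|\xi|\le1$ and $\xi>1$ separately gives

$$
\zeta^2h^2\le C\min(\Pi,U),\qquad \Pi\ge cU\ \text{ in (D)},\qquad\Pi\ge c\min(U,\beta^{-2})\ \text{ in (G)}.
$$

Since $0\le dh/d\xi\le1$, Eq. (16) gives, almost everywhere,

$$
\frac{d}{d\theta}(\zeta h\eta)=\zeta\Big[\frac{dh}{d\xi}(\eta+p)\eta-v\Pi+O(\nu|h\eta|)\Big]\le\zeta\big[C(\eta^2+p^2)-c\Pi\big].
$$

Set $F=E\pm\lambda_0\zeta h\eta$ with a small constant $\lambda_0>0$. The bound on $|F-H|$ follows from $\zeta^2h^2\le CU$. Adding the last inequality to Eq. (24) gives

$$
\pm\dot F\le-c\nu(\eta^2+\Pi)+C\nu p^2,
$$

which implies Eqs. (22) and (23). In case (D), $f$ decreases and $F$ cannot grow above $Cp^2$. Hence $fH$ never reaches $2C_0$, and the provisional assumption is justified.

Equation (22) brings the amplitude into the range of Eq. (21). Together they give the following ring-down statement.

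**(R)** Suppose that a damped interval starts with $fH\le C_0$, and that $f,p\ge e^{-2L}$ on it for some $L\ge1$. Once $D\ge CL$, we have $a\le p/2$ for the rest of the interval.

In particular, all valleys in such an interval occur within $D\le CL$ of the first one.

### C. Limit set by reservoir transfer

We prove Eq. (14). Let $L=\ln(1/\beta)=\frac12\ln\Lambda$. Only $r<1$ and times with $r<s<4$ matter.

**Upper bound.** Let $Z$ be the interval on which

$$
s\le4,\qquad s\ge Lr,\qquad\sqrt s\ge L\varepsilon/\beta .
$$

Over the remaining relevant times, $\rho$ changes by a factor of at most $1+2L$. By Eqs. (5) and (10), they contain $O(\beta^{-1}\ln L)$ valleys.

On $Z$ we have $p=2\beta[1+O(1/L)]$ and $q=\sqrt s\,[1+O(1/L)]$. We divide $Z$ into three parts.

*First part: $\sqrt s\ge L\beta$.* This part is damped. By (R), its valleys lie in an interval with $\int s\,dt\le CL$. There $\int\sqrt s\,dt\le C/\beta$, so there are $O(1/\beta)$ of them.

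*Second part: $\beta/L\le\sqrt s\le L\beta$.* Equations (5) and (10) allow $O(\beta^{-1}\ln L)$ valleys.

*Third part: $\sqrt s\le\beta/L$.* Here $\mu=\beta[1+O(1/L)]$, so the amplitude grows. Between the first and last valleys of this part, $|y|\le1/L$. The lower bound on $y$ is Eq. (8), and the upper bound follows from $y'\le s$ and Eq. (5).

At the first valley $a\ge p$. As long as $a\le1/L$, Eq. (19) shows that $\ln Q$ increases at the rate $\beta[1+O(1/L)]$. This stage therefore spans a phase $\Delta\theta\le[2L+O(1)]/\beta$. With at most one valley per turn, it contains at most

$$
\frac{L+O(1)}{\pi\beta} \tag{25}
$$

valleys.

Once $a\ge1/L$, we have $F\ge c/L^2$, and Eq. (23) applies from then on. The stage with $F\le L^2$ spans a phase $O(\beta^{-1}\ln L)$. By Eq. (10) it contains $O(\beta^{-1}\ln L)$ valleys.

To bound the rest, note that at each $t_m$ Eqs. (8) and (20) give $|\eta|\le2/\beta$ and $|e^\xi-1|\le C/L$. Thus $F\le C\beta^{-2}$ there. By Eq. (23), the last $t_m$ occurs within a further phase $O(L/\beta)$. Valleys with $F>L^2$ have $A>L^2$, so Eq. (10) allows only $O(1/\beta)$ of them.

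Adding all contributions gives $K\le[L+O(\ln L)]/(\pi\beta)$, uniformly in all other parameters.

**Lower bound.** First take $\varepsilon=r=0$, so that $p=2\beta$ and $q=\sqrt s$. Fix $u(0)$ and set $v(0)=0$. Let $t_*$ be the time at which $\sqrt s=\beta/L$. The amplitude $a(t_*)$ depends continuously on $s(0)\in[\beta^2/L^2,1]$.

At the lower endpoint $t_*=0$ and $\eta=-L/\beta$, so $a(t_*)$ is large.

At the endpoint $s(0)=1$, we have $fH\le C_0$ at $t=1$, with $C_0$ depending only on $u(0)$. By the time $\sqrt s=L\beta$, the accumulated $D$ is of order $1/\beta\gg L$. Hence (R) gives $a\le p/2$ at that time. The phase remaining until $t_*$ is $2\beta^{-1}\ln L$. During it, Eq. (19) gives $d\ln Q/d\theta\le2\beta$ whenever $a\ge p/2$. Therefore $a(t_*)\le C\beta L^2$.

Some intermediate fluence thus gives $a(t_*)=\beta L^3$. By Eq. (19), this amplitude grows to $1/L$ over a phase $[2L-O(\ln L)]/\beta$. Every turn contains a peak, so

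$$
K\ge\frac{L-O(\ln L)}{\pi\beta}.
$$

These finitely many sign changes of $y$ persist for sufficiently small positive $\varepsilon$ and $r$, that is, for large $\gamma_C$. This proves Eq. (14). ∎

### D. Limit set by the lifetimes

We prove Eq. (15). Now let $L=\ln(1/\varepsilon)$, with $r=O(\varepsilon)$ and $\beta$ arbitrary. Put $M=\sqrt L$.

**Upper bound.** When $s\le M\rho$, we have $\sqrt s\le2M\beta+\sqrt{M\varepsilon}$. Over all such times, Eq. (5) gives

$$
\int\sqrt s\,dt\le\frac2\beta\ln\left(1+2\beta\sqrt{M/\varepsilon}\right)\le4\sqrt{M/\varepsilon}.
$$

They therefore contain $o(\sqrt{L/\varepsilon})$ valleys.

On the interval $M\rho\le s\le4$, both $r/s$ and $p/q=\rho/f$ are $O(1/M)$, so the interval is damped. In its part with $s\ge\varepsilon L^3$, statement (R) confines the valleys to an interval with $\int\sqrt s\,dt\le CL/\sqrt{\varepsilon L^3}$. Their number is again negligible.

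In the part with $s\le\varepsilon L^3$, we have $\nu=O(\sqrt{\varepsilon L^3})$ and $p^2\ge\varepsilon/L^3$. At its first valley $F\le C/\varepsilon$. We follow the decay of $F$ in three stages, using Eq. (6) in each.

1. While $F\ge L^2$, Eq. (22) gives $D\le CL$, and every valley has $A\ge L^2$. By Eq. (10) there are $O(1/\sqrt{\varepsilon L})$ valleys.
2. While $L^{-2}\le F\le L^2$, we have $D\le C\ln L$. There are $O(\sqrt{\ln L/\varepsilon})$ valleys.
3. Afterwards $a\le C/L$, and Eq. (19) gives $d\ln Q/dD=-1+o(1)$ while $a\ge p/2$. Since $p^2\ge\varepsilon/L^3$, the amplitude can remain above $p/2$ only for $D\le[1+o(1)]L$. It cannot later return to $p$, because $Q/p^2$ decreases whenever $a\ge p/2$.

By Eq. (6), the third stage spans a phase of at most $[2+o(1)]\sqrt{L/\varepsilon}$ before the amplitude reaches $p/2$. With at most one valley per turn,

$$
K\le\frac{1+o(1)}\pi\sqrt{L/\varepsilon}.
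$$

**Lower bound.** First take $\beta=0$ and fix $\alpha\in(0,1)$. Let $t_*$ be the time at which $s=\alpha\varepsilon L$. As in Sec. IV C, $a(t_*)$ is large for $s(0)=\alpha\varepsilon L$, and is at most $p/2$ for $s(0)=1$. Choose the fluence so that $a(t_*)=1/L$.

From $t_*$ until $s=M\varepsilon$, the accumulated $D$ is below $\alpha L$. Equation (19) gives $Q\ge\varepsilon^{\alpha+o(1)}$, whereas $p^2=O(\varepsilon)$. Thus $a\ge2p$ throughout, and every turn contains a peak.

The phase of this interval is $[2+o(1)]\sqrt{\alpha L/\varepsilon}$, so $K\ge[1+o(1)]\sqrt{\alpha L/\varepsilon}/\pi$. These peaks persist for small positive $\beta$. Letting $\alpha\to1$ proves Eq. (15). ∎

## V. CONCLUSION

The fixed-point condition of Ref. [6] is an exact nonlinear criterion for ranges of feed values, whatever the waveform. For pulsed excitation it is not sufficient: a second pulse also requires $\gamma_I/\gamma_C+\kappa/R<1/2$. Shortening the polariton lifetime raises the attainable number of pulses according to Eq. (15) when $\kappa$ is small. At fixed $R/\kappa$, however, no choice of lifetimes or fluence can exceed Eq. (14).

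The two limits arise differently. Equation (15) counts the cycles of a damped oscillation. Equation (14) counts cycles whose relative amplitude grows, although the frozen fixed point is stable. By Eq. (19), growth occurs when $\rho>2f$. For negligible $\gamma_I$ and $\gamma_R$, this means that the inactive reservoir has fallen below the density $\gamma_C/R$.

These results concern the deterministic single-mode equations, and $K$ includes shallow maxima that noise or finite time resolution may hide. Equations (14) and (15) are asymptotic, with slowly decreasing relative corrections. Equations (12) and (13) hold at all parameter values in their stated ranges, but we do not claim that the constant $1/2$ or the prefactor in Eq. (13) is optimal.
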